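\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Column randomization via polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $A:\R^n\to\R^m$ distorts the squared norm of $k$-sparse unit vectors by at most $\delta\sqrt k$ for $k\le\max\{1,1/\delta^2\}$, and let $A_\eps$ be obtained from $A$ by giving its columns independent random signs. Mendelson proved that $A_\eps$ embeds every $T\subset\R^n$ with nearly the gaussian error, and with the gaussian probability estimate. We give a short proof that also removes the logarithmic factor from his bound: if $T$ has mean-width $\ell_*(T)$ and radius $d_T$, then for $u\ge1$,
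$$
\sup_{t\in T}\left|\|A_\eps t\|_2^2-\|t\|_2^2\right|\le C\left(u\,d_T\,\delta\ell_*(T)+u^2(\delta\ell_*(T))^2\right)
$$
outside an event of probability $2\exp(-u^2(\ell_*(T)/d_T)^2)$. The passage from sparse vectors to arbitrary ones is a single application of the polarization formula. Beyond Markov's inequality, the only probabilistic input is the majorizing measures theorem.
\end{abstract}

\section{Introduction}

A linear map into a space of lower dimension cannot preserve the norm of every vector, but a random one can nearly preserve the norms of all the vectors in a set that is fixed in advance. For finite sets this is the Johnson--Lindenstrauss Lemma \cite{JL}. For general sets, cardinality gives way to the following parameters.

\begin{Definition}
Let $G$ be a standard gaussian vector in $\R^n$. The \emph{mean-width} and the \emph{radius} of $T\subset\R^n$ are
$$
\ell_*(T)=\E\sup_{t\in T}|\inr{G,t}| \qquad\text{and}\qquad d_T=\sup_{t\in T}\|t\|_2 .
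$$
\end{Definition}
We always assume that $0<d_T<\infty$. By considering one point of $T$ at a time, $\ell_*(T)\ge\sqrt{2/\pi}\,d_T$.

The benchmark is an $m\times n$ matrix $\Gamma$ with independent standard gaussian entries (see, e.g., \cite{Dir,LMPV}). For $u\ge1$, with probability at least $1-2\exp(-cu^2(\ell_*(T)/d_T)^2)$,
\begin{equation}\label{eq:gauss}
\sup_{t\in T}\left|\|m^{-1/2}\Gamma t\|_2^2-\|t\|_2^2\right|\le C\left(u\,d_T\frac{\ell_*(T)}{\sqrt m}+u^2\frac{\ell_*^2(T)}{m}\right).
\end{equation}

Column randomization aims at the same behaviour with only $n$ random signs. Fix a matrix $A:\R^n\to\R^m$, let $\eps_1,\dots,\eps_n$ be independent and uniform on $\{-1,1\}$, and write
$$
D_\eps={\rm diag}(\eps_1,\dots,\eps_n),\qquad A_\eps=AD_\eps .
$$
All that is assumed about $A$ is how it acts on sparse vectors.

\begin{Definition}
For an integer $k\ge1$ let $\Sigma_k$ be the set of unit vectors with at most $k$ nonzero coordinates, and put
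$$
\delta_k=\sup_{x\in\Sigma_k}\left|\|Ax\|_2^2-1\right| .
$$
Given $\delta>0$, we call $A$ \emph{$\delta$-regular} if $\delta_k\le\delta\sqrt k$ for every integer $1\le k\le\max\{1,1/\delta^2\}$.
\end{Definition}

Krahmer and Ward \cite{KW} showed that $A_\eps$ is likely to be an almost isometry on a finite set $T$ once $\delta_k$ is small for $k\sim\log|T|$. They sort the coordinates of a vector into blocks, split the resulting quadratic form into three parts, and use the inequalities of Hoeffding and of Hanson and Wright. Oymak, Recht and Soltanolkotabi \cite{ORS} applied that theorem at every level of a chain and reached arbitrary sets, with the gaussian error at constant probability. The gaussian probability estimate is due to Mendelson.

\begin{Theorem}[{\cite[Theorem 1.11]{Men}}]\label{thm:Men}
There are absolute constants $c,C>0$ with the following property. Assume that $\delta_k\le\delta\sqrt k$ for all $k\le k_*$, where $k_*\ge1/\delta^2$ is an integer, and let $\Lambda=\max\{1,\delta^2\log(n\delta^2)\}$. For $T\subset\R^n$ and $u\ge1$, the inequality
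$$
\sup_{t\in T}\left|\|A_\eps t\|_2^2-\|t\|_2^2\right|\le Cu^2\left(\Lambda\, d_T\,\delta\ell_*(T)+(\delta\ell_*(T))^2\right)
$$
holds with probability at least $1-2\exp(-cu^2(\ell_*(T)/d_T)^2)$.
\end{Theorem}

The proof in \cite{Men} combines decoupling, a net argument and multi-scale block decompositions with separate chaining arguments for coarse and fine scales. The factor $\Lambda$ pays for a union bound over the blocks. The purpose of this note is to give a short proof of a stronger statement.

\begin{Theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\delta>0$ and let $A$ be $\delta$-regular. For $T\subset\R^n$ and $u\ge1$, the inequality
$$
\sup_{t\in T}\left|\|A_\eps t\|_2^2-\|t\|_2^2\right|\le C\left(u\,d_T\,\delta\ell_*(T)+u^2(\delta\ell_*(T))^2\right)
$$
holds with probability at least $1-2\exp(-u^2(\ell_*(T)/d_T)^2)$.
\end{Theorem}

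\begin{Remark}
A matrix as in Theorem \ref{thm:Men} is $\delta$-regular, and $u\le\Lambda u^2$. Theorem \ref{thm:main} therefore implies Theorem \ref{thm:Men} for all values of the parameters. It matches \eqref{eq:gauss}, with $\delta$ in place of $m^{-1/2}$, for every $\delta$ and every $u$.
\end{Remark}

The proof rests on two observations. The first is that for even $p$, the $p$-th moment of $\|A_\eps x\|_2^2-\|x\|_2^2$ is a homogeneous polynomial of degree $p$ in $x_1^2,\dots,x_n^2$. Each coefficient of such a polynomial can be read from its values at $p$-sparse points, and at those points regularity gives a deterministic bound. This yields a moment form of the Krahmer--Ward theorem with no decomposition and no concentration inequality. The polarization formula that does the reading is classical \cite{MO}; we have not found this use of it in the literature.

The second observation is that the square root of the error, after a suitable shift, has subgaussian increments. Here we follow Schechtman \cite{Sch}, Liaw, Mehrabian, Plan and Vershynin \cite{LMPV}, and Plan and Vershynin \cite{PV}. They prove subgaussian increments for $x\mapsto\|Mx\|_2-\|x\|_2$, for normalized random matrices $M$ with independent rows or columns, and then invoke the majorizing measures theorem. Our shift makes it unnecessary to treat unit vectors first and to reduce the general case to them.

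We need to know how $A$ acts beyond sparsity $1/\delta^2$. The next fact is a variant of \cite[Lemma 1.13]{Men}, and it requires only the triangle inequality.

\begin{Lemma}\label{lem:large}
If $A$ is $\delta$-regular and $p>1/\delta^2$ is an integer, then $\delta_p\le8\delta^2p$.
\end{Lemma}

\begin{proof}
Let $k=\max\{1,\lfloor1/\delta^2\rfloor\}$. Then $k\le p$ and $\delta^2k\ge1/2$, so $1+\delta\sqrt k\le4\delta^2k$. Any $x\in\Sigma_p$ is a sum of $r\le2p/k$ disjointly supported $k$-sparse vectors $y_i$, and
$$
\|Ax\|_2^2\le r\sum_{i=1}^r\|Ay_i\|_2^2\le\frac{2p}{k}(1+\delta\sqrt k)\le8\delta^2p .
$$
In the other direction, $1-\|Ax\|_2^2\le1<\delta^2p$.
\end{proof}

As in \cite{ORS} and \cite{Men}, the mean-width enters through Talagrand's majorizing measures theorem. It is the one result that the proof of Theorem \ref{thm:main} quotes.

\begin{Theorem}[{\cite[Chapter 2]{Tal}}]\label{thm:MM}
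There is an absolute constant $C_0$ such that every bounded, nonempty $T\subset\R^n$ has subsets $(T_s)_{s\ge0}$ with $|T_s|\le2^{2^s}$ and
$$
\sup_{t\in T}\sum_{s\ge0}2^{s/2}\,{\rm dist}(t,T_s)\le C_0\,\ell_*(T),
$$
where the distance is Euclidean.
\end{Theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Section \ref{sec:appl} records what it gives for circulant matrices.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Below, $c,C,C_1,\dots$ are positive absolute constants, $B_2^n$ is the Euclidean unit ball, $e_1,\dots,e_n$ is the standard basis, and $\|X\|_{L_p}=(\E|X|^p)^{1/p}$. The error at a point $x\in\R^n$ is denoted by
$$
Z_x=\|A_\eps x\|_2^2-\|x\|_2^2 .
$$

\subsection{A polarization argument}

\begin{Lemma}\label{lem:key}
For every matrix $A$, every even $p\ge2$ and every $x\in\R^n$,
$$
\|Z_x\|_{L_p}\le2e\,\delta_p\|x\|_2^2 .
$$
\end{Lemma}

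\begin{proof}
The function $x\mapsto\E Z_x^p$ is a homogeneous polynomial of degree $2p$. It is unaffected by changing the sign of any one coordinate, so each variable appears only with even exponents. Thus $\E Z_x^p=P(x_1^2,\dots,x_n^2)$, where
$$
P(w)=\sum_{i_1,\dots,i_p=1}^n\alpha(i_1,\dots,i_p)\,w_{i_1}\cdots w_{i_p}
$$
and $\alpha$ is symmetric in its arguments. If $x$ is $p$-sparse then so is $D_\eps x$, and $|Z_x|\le\delta_p\|x\|_2^2$ for every choice of signs. Therefore
\begin{equation}\label{eq:sparse}
|P(w)|\le(\delta_p\|w\|_1)^p\quad\text{for every $p$-sparse }w\in[0,\infty)^n .
\end{equation}

Fix $i_1,\dots,i_p$, not necessarily distinct. The polarization formula reads
\begin{equation}\label{eq:polar}
p!\,\alpha(i_1,\dots,i_p)=\sum_{J\subset\{1,\dots,p\}}(-1)^{p-|J|}P\Bigl(\sum_{j\in J}e_{i_j}\Bigr).
\end{equation}
To check it, expand $P(\sum_{j\in J}e_{i_j})=\sum_{j_1,\dots,j_p\in J}\alpha(i_{j_1},\dots,i_{j_p})$. A tuple $(j_1,\dots,j_p)$ then receives the total weight $\sum_{J\supset\{j_1,\dots,j_p\}}(-1)^{p-|J|}$, which is $1$ if the tuple is a permutation of $(1,\dots,p)$ and $0$ otherwise.

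Each of the $2^p$ points at which $P$ is evaluated in \eqref{eq:polar} is nonnegative and $p$-sparse, and has $\ell_1$ norm at most $p$. By \eqref{eq:sparse} and since $p!\ge(p/e)^p$,
$$
|\alpha(i_1,\dots,i_p)|\le\frac{2^p(p\,\delta_p)^p}{p!}\le(2e\,\delta_p)^p .
$$
As $p$ is even, $\E|Z_x|^p=P(x_1^2,\dots,x_n^2)\le(2e\,\delta_p)^p\bigl(\sum_{i=1}^nx_i^2\bigr)^p$.
\end{proof}

\subsection{Estimating the increments}

For $x\in B_2^n$ define
$$
Y_x=\sqrt{2+Z_x}.
$$
Since $2+Z_x\ge1+\|A_\eps x\|_2^2$, this is well defined and
\begin{equation}\label{eq:lower}
Y_x\ge\max\{1,\|A_\eps x\|_2\}.
\end{equation}

\begin{Lemma}\label{lem:incr}
If $A$ is $\delta$-regular, then for every $x,y\in B_2^n$ and every even $p\ge2$,
$$
\|Y_x-Y_y\|_{L_p}\le9\delta\sqrt p\,\|x-y\|_2 .
$$
\end{Lemma}

\begin{proof}
Assume that $x\ne y$. Set $a=(x-y)/\|x-y\|_2$ and $b=(x+y)/2$, both of which belong to $B_2^n$, and let
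$$
W=\inr{A_\eps a,A_\eps b}-\inr{a,b}=\tfrac14\left(Z_{a+b}-Z_{a-b}\right).
$$
Then $Y_x^2-Y_y^2=Z_x-Z_y=2\|x-y\|_2W$, while $Y_x+Y_y\ge2\max\{1,\|A_\eps b\|_2\}$ by \eqref{eq:lower} and the triangle inequality. Dividing, and applying Cauchy--Schwarz to both inner products in $W$,
\begin{equation}\label{eq:min}
\frac{|Y_x-Y_y|}{\|x-y\|_2}\le\frac{|W|}{\max\{1,\|A_\eps b\|_2\}}\le\min\bigl\{|W|,\ \|A_\eps a\|_2+1\bigr\}.
\end{equation}

\medskip\noindent{\bf Case I: $p\le1/\delta^2$.} We use the first term in the minimum. Since $\|a+b\|_2^2+\|a-b\|_2^2\le4$, Lemma \ref{lem:key} and regularity give
$$
\|W\|_{L_p}\le2e\,\delta_p\le2e\,\delta\sqrt p .
$$

\medskip\noindent{\bf Case II: $p>1/\delta^2$.} We use the second term, which is at most $2+|Z_a|^{1/2}$. By Jensen's inequality and Lemmas \ref{lem:key} and \ref{lem:large}, its $L_p$ norm is at most
\[
2+\|Z_a\|_{L_p}^{1/2}\le2+4\sqrt e\,\delta\sqrt p\le9\delta\sqrt p. \qedhere
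\]
\end{proof}

\subsection{From increments to the supremum}

What remains is the standard tail bound for a process with subgaussian increments (see \cite{Tal,Dir}). We include its derivation from Theorem \ref{thm:MM} for completeness.

\begin{Lemma}\label{lem:chain}
Let $(Y_x)_{x\in B_2^n}$ be a process with continuous paths such that $\|Y_x-Y_y\|_{L_p}\le K\sqrt p\,\|x-y\|_2$ for all $x,y$ and all even $p\ge2$. If $d_T=1$ and $u\ge1$, then with probability at least $1-2\exp(-u^2\ell_*^2(T))$,
$$
\sup_{t\in T}|Y_t-Y_0|\le C_1Ku\,\ell_*(T).
$$
\end{Lemma}

\begin{proof}
As $u^2\ell_*^2(T)>1/2$, there is an integer $s_0\ge0$ with $u^2\ell_*^2(T)\le2^{s_0}\le2u^2\ell_*^2(T)$. Take $(T_s)$ from Theorem \ref{thm:MM}. For $t\in T$ put $\pi_{s_0}t=0$, and for $s>s_0$ let $\pi_st$ be a point of $T_s$ closest to $t$. For each $s\ge s_0$ there are at most $8^{2^s}$ pairs $(\pi_st,\pi_{s+1}t)$. By Markov's inequality with $p=4\cdot2^s$, each pair satisfies
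$$
|Y_{\pi_{s+1}t}-Y_{\pi_st}|\le2eK\,2^{s/2}\|\pi_{s+1}t-\pi_st\|_2
$$
except with probability $e^{-4\cdot2^s}$. All these inequalities therefore hold outside an event of probability at most $\sum_{s\ge s_0}(8e^{-4})^{2^s}\le2e^{-2^{s_0}}$. When they do, we sum over $s$ and use that $\pi_st\to t$ to obtain, for every $t\in T$,
\[
|Y_t-Y_0|\le2eK\Bigl(2^{s_0/2}+2\sum_{s>s_0}2^{s/2}\|t-\pi_st\|_2\Bigr)\le C_1Ku\,\ell_*(T). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By homogeneity we may take $d_T=1$. Set $R=9C_1u\,\delta\ell_*(T)$. Lemmas \ref{lem:incr} and \ref{lem:chain} show that $\sup_{t\in T}|Y_t-Y_0|\le R$ with probability at least $1-2\exp(-u^2\ell_*^2(T))$. Since $Y_0=\sqrt2$, on that event every $t\in T$ satisfies
\[
\left|\|A_\eps t\|_2^2-\|t\|_2^2\right|=|Y_t^2-Y_0^2|\le2\sqrt2\,R+R^2. \qedhere
\]
\end{proof}

\section{Application -- partial circulant matrices}\label{sec:appl}

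We revisit the example of \cite[Section 3]{Men}. Let $n\ge3$ and let $\xi$ be uniform on $\{-1,1\}^n$ and independent of $\eps$. Form $A$ by keeping $m$ prescribed rows of the circulant matrix generated by $\xi$ and dividing by $\sqrt m$. Its action on sparse vectors was estimated by Krahmer, Mendelson and Rauhut.

\begin{Theorem}[{\cite[Section 4]{KMR}}]\label{thm:KMR}
There is an absolute constant $c$ such that for $k\le n$ and $\theta,\eta\in(0,1)$, the condition
$$
m\ge c\,\theta^{-2}k\max\{\log^2k\,\log^2n,\ \log(1/\eta)\}
$$
ensures that $\delta_k\le\theta$ with probability at least $1-\eta$.
\end{Theorem}

Put $\delta=\sqrt{8c/m}\,\log^2n$. The columns of $A$ are unit vectors, so $\delta_1=0$. For $2\le k\le\min\{n,1/\delta^2\}$, apply Theorem \ref{thm:KMR} with $\theta=\delta\sqrt k/2$ and $\eta=\exp(-2\log^4n)$. By the union bound, $A$ is $\delta$-regular with $\xi$-probability at least $1-\exp(-\log^4n)$. For every such $\xi$, every $T\subset\R^n$ and every $u\ge1$, Theorem \ref{thm:main} gives
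$$
\sup_{t\in T}\left|\|A_\eps t\|_2^2-\|t\|_2^2\right|\le C\left(u\,d_T\frac{\ell_*(T)}{\sqrt m}\log^2n+u^2\frac{\ell_*^2(T)}{m}\log^4n\right)
$$
with $\eps$-probability at least $1-2\exp(-u^2(\ell_*(T)/d_T)^2)$. The additional factor $\max\{1,m^{-1}\log^5n\}$ in \cite{Men} is therefore not needed, and the remaining logarithms all come from Theorem \ref{thm:KMR}.

\begin{thebibliography}{99}

\bibitem{Dir} S.~Dirksen. Tail bounds via generic chaining. \emph{Electron. J. Probab.} 20, no.~53, 2015.

\bibitem{JL} W.~B. Johnson and J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.} 26:189--206, 1984.

\bibitem{KMR} F.~Krahmer, S.~Mendelson and H.~Rauhut. Suprema of chaos processes and the restricted isometry property. \emph{Comm. Pure Appl. Math.} 67:1877--1904, 2014.

\bibitem{KW} F.~Krahmer and R.~Ward. New and improved Johnson--Lindenstrauss embeddings via the restricted isometry property. \emph{SIAM J. Math. Anal.} 43:1269--1281, 2011.

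\bibitem{LMPV} C.~Liaw, A.~Mehrabian, Y.~Plan and R.~Vershynin. A simple tool for bounding the deviation of random matrices on geometric sets. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2169, pages 277--299. Springer, 2017.

\bibitem{MO} S.~Mazur and W.~Orlicz. Grundlegende Eigenschaften der polynomischen Operationen, I. \emph{Studia Math.} 5:50--68, 1934.

\bibitem{Men} S.~Mendelson. Column randomization and almost-isometric embeddings. arXiv:2103.05237, 2021.

\bibitem{ORS} S.~Oymak, B.~Recht and M.~Soltanolkotabi. Isometric sketching of any set via the restricted isometry property. \emph{Inf. Inference} 7:707--726, 2018.

\bibitem{PV} Y.~Plan and R.~Vershynin. Random matrices acting on sets: independent columns. arXiv:2502.16827, 2025.

\bibitem{Sch} G.~Schechtman. Two observations regarding embedding subsets of Euclidean spaces in normed spaces. \emph{Adv. Math.} 200:125--135, 2006.

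\bibitem{Tal} M.~Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.

\end{thebibliography}

\end{document}
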